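# Socle degrees and the tails of resolutions over plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kustin and Ulrich showed, under three hypotheses, that the socle degrees of a grade three Gorenstein ideal modulo a hypersurface determine the tail of its resolution. We prove a form of their theorem that needs none of the three. We then compute the socle degrees and all graded Betti numbers of Frobenius powers over a general hypersurface, for a class of ideals that includes the maximal ideal. For that ideal the result holds for every characteristic $p$, degree $d\ge3$, and power $q>d$, with the single and necessary exception $(p,d)=(2,3)$.

---

Let $P=k[x,y,z]$ be a standard graded polynomial ring over a field, with irrelevant ideal $\mathfrak m$. Let $f$ be a non-zero form of degree $d\geq 1$, let $R=P/(f)$, and let $a=d-3$. Let $I$ be a homogeneous grade three Gorenstein ideal of $P$ whose resolution ends in $P(-b)$, and put $J=IR$. We write $\mathbb F_\bullet$ for the minimal $R$-resolution of $R/J$ and $\sigma_1,\dots,\sigma_s$ for the socle degrees of $R/J$. This paper concerns two questions.

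**Question 0.1.** *How much of the tail $\mathbb F_{\ge2}$ is determined by the socle degrees?*

**Question 0.2.** *In characteristic $p$, what are the socle degrees and the tail for $R/J^{[q]}$, where $q=p^e$?*

Kustin and Ulrich [8, Theorem 1.1] assume that

- (a) $I$ and $J$ have equally many minimal generators,
- (b) $\operatorname{rank}\mathbb F_2=s$, and
- (c) $\sigma_i+\sigma_j\ne b+2a$ for all $i,j$.

They conclude that $\mathbb F_2=\bigoplus R(-(b+a-\sigma_i))$, that $\mathbb F_3=\bigoplus R(-\sigma_i-3)$, and that $\mathbb F_{i+2}=\mathbb F_i(-d)$ for $i\ge2$. Hypothesis (b) asks for information about the very resolution being sought, and it fails in some of their own examples.

Theorem 1.1 below holds for every $f$ and $I$. It identifies the correction terms that (a), (b), and (c) exclude, and relates them to the socle degrees. For example, if $I$ is generated by three forms of degree $n\ne d$, then $n$, $d$, and the socle degrees determine every graded Betti number. In Section 2 we show that a mild tight closure condition makes (a) and (b) automatic for large Frobenius powers. Li [10] made an earlier asymptotic comparison, up to bounded error, of socle length with the second Betti number.

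Question 0.2 was answered for $(x^N,y^N,z^N)$ over diagonal hypersurfaces by Kustin, Rahmati, and Vraciu [7]. For general $f$, the strongest result we know is due to Miller, Rahmati, and R.G. [11], together with Camphire [4]. It treats $I=\mathfrak m$ when $p$ is odd, $d$ is even, and $d<p$. Buchweitz and Chen [3] had found the Hilbert–Kunz function of smooth cubics in odd characteristic.

For $I=\mathfrak m$, our Theorem 3.1 gives the following table. Here $f$ is general, $q>d\ge3$, $(p,d)\ne(2,3)$, and $m=\lfloor(3q+d-1)/2\rfloor$. An entry $n:j$ stands for $j$ generators of degree $n$.

| | socle | $\mathbb F_2$ | $\mathbb F_3$ |
|---|---|---|---|
| $q+d$ odd | $(m-2):2d$ | $m:2d$ | $(m+1):2d$ |
| $q,d$ even | $(m-1):d$ | $m:d$ | $(m+2):d$ |
| $q,d$ odd | $(m-2):1,\ (m-1):d$ | $m:d,\ (m+1):1$ | $(m+1):1,\ (m+2):d$ |

The result of [11] and [4] is the part of the first row with $d$ even and $d<p$. When $q+d$ is even, [11, Theorem D] assumes that $f$ has maximal rank on $P/\mathfrak m^{[q]}$ and bounds the dimension of the socle in degree $m-2$ by $3d$. We prove the maximal rank property and find the exact dimension. Theorem 3.1 also covers every complete intersection whose degrees have odd sum and satisfy the triangle inequality, as well as Gorenstein ideals with more generators. Section 4 shows that several of our restrictions are necessary and records what remains open.

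Throughout, a bar denotes $-\otimes_PR$, and a star denotes the dual into the ring over which a module is given. By Buchsbaum and Eisenbud [2], $I$ has minimal generators $g_1,\dots,g_{2r+1}$, say of degrees $n_j$, and $P/I$ has a minimal resolution

$$0\to P(-b)\xrightarrow{t_1^*}T^*(-b)\xrightarrow{t_2}T\xrightarrow{t_1}P,\qquad T=\bigoplus_j P(-n_j),$$

with $t_2$ alternating. The $j$-th column of $t_2$ is a syzygy of degree $b-n_j$.

## Section 1. Reading the tail from the socle.

The field $k$ is arbitrary in this section.

**Theorem 1.1.** *Write $\overline T\cong\mathbb F_1\oplus\mathbb G$. There are a subset $W\subseteq\{1,\dots,2r+1\}$ and a graded free module $\mathbb H$, having $\mathbb G$ as a summand, with the following properties. Let $(\beta_l)$ be the list consisting of the numbers $b+a-\sigma_i$ for $1\le i\le s$ and $b-n_j$ for $j\in W$. Then:*

**(A)** $\mathbb F_2\oplus\mathbb G\cong\bigoplus_lR(-\beta_l)$.

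**(B)** $\mathbb F_3\oplus\mathbb H(-d)\cong\bigoplus_iR(-\sigma_i-3)\oplus\bigoplus_{j\in W}R(-n_j-d)$.

**(C)** $\mathbb F_4\oplus\mathbb H(-d)\cong\bigoplus_lR(-\beta_l-d)$, *and $\mathbb F_{i+2}\cong\mathbb F_i(-d)$ for $i\ge3$. The periodic part comes from a factorization of $f$ by alternating matrices, and $s+|W|$ is even.*

**(D)** $\displaystyle\sum_{j\in W}(d+2n_j-b)=2rd-\sum_{i=1}^s(2\sigma_i+6-b-d)$.

**(E)** *$\mathbb H$ is a direct sum of modules $R(-\beta_l)\oplus R(-\beta_{l'})$, taken over some disjoint pairs $l\ne l'$ with $\beta_l+\beta_{l'}=b$. If $r=1$, then $\mathbb H=0$ when $s+|W|>2$, and $\mathbb F_3=0$ when $s+|W|=2$.*

Hypothesis (a) says that $\mathbb G=0$. Given (a), hypothesis (b) says that $W=\emptyset$, and then (c) forces $\mathbb H=0$. Thus Theorem 1.1 contains [8, Theorem 1.1 and Corollary 3.1].

*Proof.* Let $Z=\ker\bar t_1$ and $N=\operatorname{im}\bar t_2$. The module $Z$ is maximal Cohen–Macaulay, and it is the direct sum of $\mathbb G$ and the second syzygy of $R/J$. The isomorphism (1.2) and the pairing (1.3) below come from [8]. We derive them without (a), (b), or (c).

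In the first part of the proof we find the generators of $Z$. The ring $P/I$ has canonical module $(P/I)(b-3)$, so

$$Z/N=\operatorname{Tor}_1^P(P/I,R)=\tfrac{I:f}{I}(-d)\cong\omega_{R/J}(-b-a).\tag{1.2}$$

The generators of $\omega_{R/J}$ have degrees $-\sigma_i$. Choose $W$ so that the columns of $\bar t_2$ indexed by $W$ give a basis of the image of $N$ in $Z/\mathfrak mZ$. Then the $\beta_l$ are the degrees of the minimal generators of $Z$. This proves (A).

In the second part we construct a pairing. Since $\operatorname{Tor}_2^P(P/I,R)=0$, we have $N\cong\operatorname{coker}\bar t_1^*$, and hence $N^*\cong Z(b)$. Since $Z/N$ has finite length and $R$ has depth two, restriction $Z^*\to N^*$ is an isomorphism. We obtain a perfect pairing $Z\times Z\to R(-b)$ such that

$$\langle\bar t_2\xi,\zeta\rangle=\xi(\zeta)\qquad\text{for }\xi\in\overline T^*,\ \zeta\in Z.\tag{1.3}$$

It is alternating on $N$ because $t_2$ is alternating. Some nonzerodivisor multiplies $Z$ into $N$, so it is alternating on $Z$.

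If $Z$ has a non-zero free summand, then $\langle\zeta,\zeta'\rangle=1$ for some homogeneous $\zeta,\zeta'$. These elements span a free orthogonal summand of rank two, and their degrees add to $b$. Repeating this step gives an orthogonal decomposition $Z=\mathbb H\oplus Z'$, where $\mathbb H$ has the form stated in (E) and $Z'$ has no free summand. By Krull–Schmidt, $\mathbb G$ is a summand of $\mathbb H$. Also $\mathbb H^*(-b)\cong\mathbb H$.

In the third part we resolve $Z'$. By Eisenbud [6], there are maps of graded free $P$-modules of equal rank

$$\Phi_0:U_1\to U_0,\qquad\Psi_0:U_0(-d)\to U_1,$$

with entries in $\mathfrak m$ and with both products equal to $f$, whose reductions form the minimal periodic resolution of $Z'=\operatorname{coker}\Phi_0$. Thus $\mathbb F_3=\overline U_1$ and $\mathbb F_4=\overline U_0(-d)$.

The preimage of $Z'^*\subseteq\overline U_0^*$ in $U_0^*$ is the image of the injective map $\Psi_0^*:U_1^*(-d)\to U_0^*$. Lift the Gram matrix of the generators of $Z'$ to a homogeneous alternating map $\Psi:U_0(b)\to U_0^*$. Then $\Psi=\Psi_0^*\Theta$ for some $\Theta:U_0(b)\to U_1^*(-d)$.

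The pairing is perfect, so $\Theta$ is onto modulo the image of $\Phi_0^*$. By Nakayama's lemma and equality of ranks, $\Theta$ is an isomorphism. Hence $U_1\cong U_0^*(-b-d)$. Moreover,

$$\Phi=f\Psi^{-1}=-\Phi_0(\Theta^*)^{-1}$$

is an alternating matrix over $P$ that presents $Z'$. Its determinant is non-zero, so its size is even. This proves (B) and (C).

Finally we compute multiplicities. The $P$-resolution of $Z'$ shows that its multiplicity is the sum of $b+d-2\beta$ over its generator degrees $\beta$. The same formula holds for $\mathbb H$, whose generator degrees occur in pairs adding to $b$. The exact sequence $0\to Z\to\overline T\to R\to R/J\to0$ shows that $Z$ has multiplicity $2rd$. Therefore

$$\sum_l(b+d-2\beta_l)=2rd,\tag{1.4}$$

which is (D).

Suppose $r=1$. If $\mathbb H\ne0$, then $Z'$ has multiplicity zero, so $Z=\mathbb H$ and $s+|W|=2$. Conversely, if $Z$ has two generators, then the kernel of a surjection $R^2\to Z$ has dimension less than two. That kernel is zero, so $Z$ is free. ∎

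**Corollary 1.5.** *Suppose that all $n_j$ equal $n$ and that $d\ne b-2n$. Then*

$$|W|=\frac{2rd-\sum_i(2\sigma_i+6-b-d)}{d+2n-b},\qquad\operatorname{rank}\mathbb G=\#\{i:\sigma_i=b+a-n\}.$$

*In particular, if $I$ is generated by three forms of degree $n\neq d$, then $n$, $d$, and the socle degrees determine every graded Betti number of $R/J$.*

*Proof.* The first formula is (D). The module $Z$ vanishes in degrees below $n$, and $\operatorname{rank}\mathbb G=\dim Z_n$. This is the number of $\beta_l$ equal to $n$. Since $b-n>n$, none of these comes from $W$. For the last assertion, use $b=3n$ and (E). ∎

## Section 2. Consequences for Frobenius powers.

Now let $k$ have characteristic $p$. Frobenius is flat on $P$, so $I^{[q]}$ is Gorenstein, with matrices $t_1^{[q]}$ and $t_2^{[q]}$ and with $qb$ in place of $b$. A subscript $q$ marks the objects that Section 1 attaches to $I^{[q]}$.

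**Theorem 2.1.**

1. *The sets $W_q$ may be chosen to decrease with $q$. In particular, they are eventually constant.*
2. *Suppose that $f$ is irreducible and that no $g_j$ lies in the tight closure, in $R$, of the ideal generated by the others. Then $W_q=\emptyset$ and $\mathbb G_q=0$ for all large $q$.*

*Proof.* (1) Each column of $\bar t_2^{[q]}$ is congruent modulo $\mathfrak mZ_q$ to a $k$-linear combination of the columns indexed by $W_q$. Raising all entries to the $p$-th power gives the same statement for $pq$. So $W_{pq}$ may be chosen inside $W_q$.

(2) We use a result of Aberbach [1, Proposition 2.4]: if $g\notin\mathfrak a^*$ in an excellent analytically irreducible local ring with maximal ideal $\mathfrak n$, then there is $q_0$ such that $\mathfrak a^{[q]}:g^q\subseteq\mathfrak n^{[q/q_0]}$ for all $q\ge q_0$. It applies to $R_{\mathfrak m}$, whose associated graded ring $R$ is a domain. The colon ideals in question are homogeneous, so we may pass freely between $R$ and $R_{\mathfrak m}$.

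Fix a homogeneous system of parameters $\theta_1,\theta_2$ of $R$. For large $q$, every coordinate function $\xi_j$ maps $Z_q$ into $(\theta_1,\theta_2)$. In particular, $\mathbb G_q=0$. Since $\operatorname{Ext}^1_R(Z_q,R)=0$, the Koszul resolution of $(\theta_1,\theta_2)$ shows that $\xi_j|_{Z_q}\in(\theta_1,\theta_2)Z_q^*$. By (1.3), the $j$-th column of $\bar t_2^{[q]}$ lies in $\mathfrak mZ_q$. Hence $W_q=\emptyset$. ∎

**Corollary 2.2.** *In the setting of Theorem 2.1(2), let $I$ be a complete intersection. For all large $q<q'$, put $n=b(q'-q)/2$. Then $\mathbb F_{q',i}\cong\mathbb F_{q,i}(-n)$ for all $i\ge2$ if and only if*

$$\operatorname{soc}R/J^{[q']}\cong(\operatorname{soc}R/J^{[q]})(-n).$$

*Proof.* Apply (A), (B), (C), and (E) with $W$ empty and $\mathbb G=0$. ∎

## Section 3. The general hypersurface.

In this section $k$ is algebraically closed of characteristic $p$. The proof of the following theorem occupies most of the section.

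**Theorem 3.1.** *Suppose that $b$ is odd and that $n_j<b/2$ for all $j$. Let $q>d\ge3$, and assume one of the following:*

- **(i)** *$I$ is a complete intersection and $(p,d)\ne(2,3)$;*
- **(ii)** *$d$ is even, and multiplication by some product $\ell\ell'$ of linear forms is injective on $(P/I)_{(b-5)/2}$.*

*Put $m=\lfloor(qb+d-1)/2\rfloor$, and let $\epsilon\in\{0,1\}$ be the remainder of $d$ modulo $2$. Then the following hold for all $f$ in a non-empty open subset of $P_d$.*

*If $q+d$ is odd, then $\operatorname{soc}R/J^{[q]}\cong k(2-m)^{2rd}$ and*

$$\mathbb F_{q,2}=R(-m)^{2rd},\qquad\mathbb F_{q,3}=R(-m-1)^{2rd}.$$

*If $q+d$ is even, then $\operatorname{soc}R/J^{[q]}\cong k(1-m)^{rd}\oplus k(2-m)^{\epsilon}$ and*

$$\mathbb F_{q,2}=R(-m)^{rd}\oplus R(-m-1)^\epsilon,\qquad\mathbb F_{q,3}=R(-m-2)^{rd}\oplus R(-m-1)^\epsilon.$$

*In both cases $\mathbb F_{q,1}=\bigoplus_jR(-qn_j)$, and $\mathbb F_{q,i+2}=\mathbb F_{q,i}(-d)$ for $i\ge2$.*

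Over an uncountable field, a very general $f$ works for all $q>d$ at once. The tails for these $q$ are then shifts of one another as graded modules.

Let $\mathcal S$ be the rank $2r$ bundle on $\mathbb P^2$ associated to $\ker t_1^{[q]}$. It is the $e$-th Frobenius pull-back of the bundle $\mathcal S_1$ associated to $\ker t_1$. If $C$ is the curve $f=0$, then

$$Z_q=\bigoplus_nH^0(\mathcal S(n)|_C).$$

There are three steps. Lemma 3.2 describes $\mathcal S$ near a general line. Proposition 3.3 degenerates $C$ to a union of lines and bounds two cohomology groups. Theorem 1.1 then converts these bounds into Betti numbers.

For a line $L$, let $\Delta L$ be the curve defined by the $\Delta$-th power of its equation.

**Lemma 3.2.** *Under the hypotheses of Theorem 3.1, there are integers $\alpha$ and $\Delta$ such that $2\alpha+\Delta=qb$, $\Delta$ is a positive odd multiple of $q$, and the following hold.*

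1. *For a general line $L$, we have $\mathcal S|_L\cong\mathcal O_L(-\alpha)^r\oplus\mathcal O_L(-\alpha-\Delta)^r$.*
2. *The first summand $\mathcal A_L$ extends to a subbundle of $\mathcal S|_{\Delta L}$.*
3. *For a general pair of lines, $\mathcal A_L$ and $\mathcal A_{L'}$ have complementary fibers at $L\cap L'$.*

*Proof.* Assume (ii), and put $\alpha_1=(b-1)/2$. The injectivity hypothesis holds for general $\ell,\ell'$. Apply (1.2) with $f=\ell\ell'$. Since $N$ is generated in degrees $b-n_j>\alpha_1$, we obtain

$$H^0(\mathcal S_1(\alpha_1)|_{L\cup L'})=0.$$

Multiplication by $\ell'$ embeds $H^0(\mathcal S_1(\alpha_1-1)|_L)$ in this group, so that space also vanishes. By (1.3), the dual of $\mathcal S_1|_L$ is $\mathcal S_1(b)|_L$. It follows that

$$\mathcal S_1|_L\cong\mathcal O_L(-\alpha_1)^r\oplus\mathcal O_L(-\alpha_1-1)^r.$$

A non-zero vector common to the first summands on $L$ and $L'$ would give a section of $\mathcal S_1(\alpha_1)$ on $L\cup L'$. So these summands are complementary. Now pull back by the $e$-th Frobenius, which maps $qL$ into $L$. This proves the lemma with $\alpha=q\alpha_1$ and $\Delta=q$.

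Assume (i). The two splitting degrees of $\mathcal S_1$ on a general line add to the odd number $-b$. Pulling back gives (1), with $\Delta$ a positive odd multiple of $q$. Also $H^0(\mathcal S(\alpha))=0$, because the Koszul syzygies have degrees $q(b-n_j)>qb/2>\alpha$. The remaining argument is the characteristic $p$ Grauert–Mülich method of Ein [5].

Let $Y$ be the bundle of tangent directions on $\mathbb P^2$. Each line $L$ lifts to a curve $\widetilde L\subset Y$, given by $T_L\subset T_{\mathbb P^2}|_L$. These curves are the fibers of the map from $Y$ to the dual plane. The $\mathcal A_L$ define a rational map $\phi:Y\dashrightarrow\mathbb P(\mathcal S)$ over $\mathbb P^2$, where $\mathbb P$ denotes the bundle of one-dimensional subspaces. On generic fibers, $\phi$ is a rational function $g\in K(u)$, with $K=k(\mathbb P^2)$.

If $g\in K$, then a saturated line subsheaf of $\mathcal S$ restricts to $\mathcal A_L$ on a general line. That subsheaf is $\mathcal O(-\alpha)$, contrary to $H^0(\mathcal S(\alpha))=0$. So $g$ is not constant, which proves (3).

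Write $g=g_0(u^\rho)$, where $\rho=p^l$ and $g_0'\ne0$. Then $\phi$ is the relative Frobenius

$$Y\to Y'=\mathbb P(\operatorname{Fr}^{l*}T_{\mathbb P^2})$$

followed by a rational map $\psi$ whose derivative along the fibers is not identically zero. The indeterminacy locus of $\psi$ has dimension at most one. For general $L$, the image of $\widetilde L$ in $Y'$ therefore avoids this locus, and the derivative is not identically zero along that image. It gives a non-zero map

$$\mathcal O_L(-\rho)=\mathcal Hom(T_L,\,T_{\mathbb P^2}|_L/T_L)^{\otimes\rho}\longrightarrow\mathcal Hom(\mathcal A_L,\,\mathcal S|_L/\mathcal A_L)=\mathcal O_L(-\Delta).$$

Hence $\rho\ge\Delta$. The pull-back of $T_L$ under $\operatorname{Fr}^l:\rho L\to L$ is a section of $Y'$ over $\rho L$. Its composition with $\psi$ extends $\mathcal A_L$ to $\rho L$. This proves (2). ∎

The next proof modifies a bundle along the components of a special fiber, as in Langton [9] and in the theory of limit linear series for vector bundles [13]. Property (2) is what permits modifications of high enough order.

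**Proposition 3.3.** *Let $\mathcal S$ be a rank $2r$ bundle on $\mathbb P^2$ satisfying (1), (2), and (3) of Lemma 3.2, with $\Delta>d\ge3$. If $d$ is odd and $\Delta$ is even, assume that $r=1$ and $d\ge5$. Put $\kappa=\lfloor(\Delta+d-1)/2\rfloor$ and $m=\alpha+\kappa$. Then a general curve $C$ of degree $d$ satisfies*

$$H^0(\mathcal S(m-1)|_C)=0.$$

*If $\Delta+d$ is even, then also*

$$h^0\big((\mathcal S\otimes\Omega_{\mathbb P^2})(m+1)|_C\big)\le r\epsilon,$$

*where $\epsilon$ is the remainder of $d$ modulo $2$.*

*Proof.* By semicontinuity, it suffices to find one such curve over $k((\pi))$. Choose general lines $L_1,\dots,L_d$, with equations $\ell_i$ and intersection points $o_{ij}$. Let $\mathcal A_i\subset\mathcal S|_{\Delta L_i}$ be the subbundle from (2), and let $\mathcal B_i$ be the quotient.

*Step 1. Numerical choices.* Put $w=\kappa-(d-1)$. Then $w\ge1$ and $\kappa<\Delta$. Define symmetric integers $c_{ij}$, for $i\ne j$, to be $1$ with the following exceptions.

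- If $d$ is even, then $c_{12}=c_{34}=\dots=1+w$.
- If $d$ is odd, then $c_{12}=c_{13}=1+\lceil w/2\rceil$, $c_{23}=1+\lfloor w/2\rfloor$, and $c_{45}=c_{67}=\dots=1+w$.

Each sum $c_i=\sum_{j\ne i}c_{ij}$ equals $\kappa$, except that $c_1=\kappa+1$ when $d$ and $w$ are both odd.

If $\Delta+d$ is odd, put $M=\emptyset$. If $\Delta+d$ is even, let $M$ be the set of pairs $\{12,34,\dots\}$ for even $d$, and $\{23,45,\dots\}$ for odd $d$. Put

$$\lambda_{ij}=c_{ij}\quad\text{for }ij\in M,\qquad\lambda_{ij}=c_{ij}-\tfrac12\quad\text{otherwise}.$$

Call the case in which $d$ and $w$ are odd and $\Delta$ is even *special*. Choose a sufficiently divisible positive even integer $\nu$, and define integers $h_{ij}=\nu/\lambda_{ij}$. In the special case use $h_{1j}=\nu/(2\lambda_{1j})$ instead. In all cases

$$\nu/h_{ij}\le w+2\le\kappa<\Delta.\tag{3.4}$$

*Step 2. The family of curves.* Let $\ell_0$ be a linear form vanishing at no $o_{ij}$. Over the power series ring $k[[\tau]]$ in variables $\tau_{ij}$, consider the curve with equation

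$$\ell_1\cdots\ell_d+\sum_{i<j}\tau_{ij}\,\ell_0^2\prod_{l\notin\{0,i,j\}}\ell_l.$$

By the normal form for a deformation of a node, its completed local ring at $o_{ij}$ is $k[[\tau,u,v]]/(uv-\delta_{ij})$, with $\delta_{ij}\in k[[\tau]]$. The linear term of $\delta_{ij}$ is a non-zero multiple of $\tau_{ij}$. Indeed, the coefficient of $\tau_{ij}$ above vanishes at every node except $o_{ij}$.

Thus the $\delta_{ij}$ form a regular system of parameters, and we may substitute $\delta_{ij}=\pi^{h_{ij}}$. We obtain a plane curve $X$ over $k[[\pi]]$ with local equation $uv=\pi^{h_{ij}}$ at $o_{ij}$. Its equation is congruent to $\ell_1\cdots\ell_d$ modulo $\pi^h$, where $h=\min h_{ij}$.

*Step 3. The modified sheaf.* The local ring $O_i$ of $X$ at the generic point of $L_i$ is a discrete valuation ring with uniformizer $\pi$. Call its valuation $\operatorname{ord}_i$. We have $\operatorname{ord}_i\ell_i\ge h$, and $\Delta h>\nu$ by (3.4). Therefore $O_i/(\pi^{\nu+1})$ is an algebra over the local ring of $\Delta L_i$. Define

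$$\Lambda_i=\ker\big(\mathcal S\otimes O_i\to\mathcal B_i\otimes O_i/(\pi^\nu)\big).$$

Let $[\gamma]$ denote the class of $\gamma\in\Lambda_i$ in $\mathcal B_i\otimes O_i/(\pi^{\nu+1})$. The map $\gamma\mapsto(\gamma\bmod\pi,\ \pi^{-\nu}[\gamma])$ identifies $\Lambda_i/\pi\Lambda_i$ with the space of rational sections of $(\mathcal A_i\oplus\mathcal B_i)|_{L_i}$.

In the special case, replace $\Lambda_1$ by $\pi^{\nu/2}\mathcal S\otimes O_1$. Its reduction is the space of rational sections of $\mathcal S|_{L_1}$.

Let $\mathcal V\subseteq\mathcal S_X$ be the subsheaf of sections whose germs lie in the $\Lambda_i$. It is coherent, it is flat over $k[[\pi]]$, and it agrees with $\mathcal S_X$ on the generic fiber. By semicontinuity, it suffices to prove the asserted bounds with $\mathcal V_0=\mathcal V/\pi\mathcal V$ in place of $\mathcal S|_C$.

The special fiber of $X$ is reduced, so $\mathcal V_0$ embeds in $\bigoplus_i\Lambda_i/\pi\Lambda_i$. Away from the nodes, $\mathcal V_0$ is $(\mathcal A_i\oplus\mathcal B_i)|_{L_i}$ on $L_i$, except that it is $\mathcal S|_{L_1}$ on $L_1$ in the special case.

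*Step 4. The calculation at a node.* Work in $k[[\pi,u,v]]/(uv-\pi^{h_{ij}})$, where $u$ is a parameter on $L_i$ and $v$ is a parameter on $L_j$. For $\mu>0$, let $\mathfrak a_j(\mu)$ be the ideal of elements with $\operatorname{ord}_j\ge\mu$, and put $\lambda=\mu/h_{ij}$.

This ideal has a topological basis consisting of the monomials $\pi^lu^n$ with $n\in\mathbb Z$, $l\ge0$, and $l+nh_{ij}\ge\mu$. Modulo $\pi\mathfrak a_j(\mu)$, there remain the monomials $u^n$ with $n\ge\lambda$ and $\pi^\mu v^{-n}$ with $n\le\lambda$. Hence $g\mapsto(g|_{L_i},(\pi^{-\mu}g)|_{L_j})$ gives an embedding

$$\mathfrak a_j(\mu)/\pi\mathfrak a_j(\mu)\hookrightarrow u^{\lceil\lambda\rceil}k[[u]]\oplus v^{-\lfloor\lambda\rfloor}k[[v]].\tag{3.5}$$

If $\lambda\notin\mathbb Z$, this map is onto. If $\lambda\in\mathbb Z$, its image is the invertible module obtained by gluing the two summands at the node.

Near $o_{ij}$, lift $\mathcal A_i$ and $\mathcal A_j$ to subbundles $\widetilde{\mathcal A}_i$ and $\widetilde{\mathcal A}_j$ of $\mathcal S$ on the plane. By (3), $\mathcal S=\widetilde{\mathcal A}_i\oplus\widetilde{\mathcal A}_j$ there. So, after completion,

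$$\mathcal V=\mathfrak a_j(\nu)\widetilde{\mathcal A}_i\oplus\mathfrak a_i(\nu)\widetilde{\mathcal A}_j.$$

Modulo $\pi$, the first summand contributes to $\mathcal A_i$ on $L_i$ and to $\mathcal B_j$ on $L_j$. The second contributes to $\mathcal A_j$ and $\mathcal B_i$. At $o_{1j}$ in the special case, the formula is instead

$$\mathcal V=\pi^{\nu/2}\mathfrak a_j(\nu/2)\widetilde{\mathcal A}_1\oplus\mathfrak a_1(\nu/2)\widetilde{\mathcal A}_j.$$

In every instance, (3.5) applies with $\lambda=\lambda_{ij}$.

*Step 5. The limit outside the special case.* By Step 4, $\mathcal V_0$ is assembled from the bundles

$$\mathcal A_i'=\mathcal A_i|_{L_i}\Big(-\sum_jc_{ij}o_{ij}\Big)\cong\mathcal O_{L_i}(-\alpha-c_i)^r,$$

$$\mathcal B_i'=\mathcal B_i|_{L_i}\Big(\sum_j\lfloor\lambda_{ij}\rfloor o_{ij}\Big)\cong\mathcal O_{L_i}\Big(-\alpha-\Delta+\sum_j\lfloor\lambda_{ij}\rfloor\Big)^r.$$

For each $ij\in M$, the bundle $\mathcal A_i'$ is glued to $\mathcal B_j'$ at $o_{ij}$, and $\mathcal A_j'$ is glued to $\mathcal B_i'$. There is no other gluing. The sum $\sum_j\lfloor\lambda_{ij}\rfloor$ is $c_i-d+2$ if $i$ occurs in $M$, and $c_i-d+1$ otherwise.

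If $\Delta+d$ is odd, then $\Delta+d-1=2\kappa$ and all $c_i$ equal $\kappa$. Thus $\mathcal V_0=\bigoplus_i\mathcal O_{L_i}(-m)^{2r}$, and $H^0(\mathcal V_0(m-1))=0$.

If $\Delta+d$ is even, then $\Delta+d-2=2\kappa$. For each $i$ occurring in $M$, both $\mathcal A_i'$ and $\mathcal B_i'$ are $\mathcal O_{L_i}(-m)^r$. When $d$ is odd, the remaining line $L_1$ carries the twists $-m$ and $-m-1$, in one order or the other. Therefore

$$\mathcal V_0\cong\bigoplus_{ij\in M}\mathcal O_{L_i\cup L_j}(-m)^{2r}\ \oplus\ \big(\mathcal O_{L_1}(-m)\oplus\mathcal O_{L_1}(-m-1)\big)^{r\epsilon}.$$

Again $H^0(\mathcal V_0(m-1))=0$. By the Euler sequence, $H^0(\mathcal V_0\otimes\Omega_{\mathbb P^2}(m+1))$ is the kernel of

$$P_1\otimes H^0(\mathcal V_0(m))\to H^0(\mathcal V_0(m+1)).$$

No non-zero linear form vanishes on a pair of lines, so this kernel has dimension $r\epsilon$.

*Step 6. The special case.* Here $r=1$, $d\ge5$, and $M=\emptyset$. The calculation for $i\ge2$ is unchanged, so

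$$\mathcal V_0=\mathcal N\oplus\bigoplus_{i\ge2}\mathcal O_{L_i}(-m)^2.$$

The bundle $\mathcal N$ on $L_1$ agrees with $\mathcal S|_{L_1}$ away from the nodes. Near $o_{1j}$ it is spanned by $u^{c_{1j}}\widetilde{\mathcal A}_1|_{L_1}$ and $u^{1-c_{1j}}\widetilde{\mathcal A}_j|_{L_1}$, where $u$ is a local parameter on $L_1$.

Let $\mathcal N'$ be obtained by making these modifications at every node of $L_1$ except $o_{14}$. Since $c_1=\kappa+1$ and $c_{14}=1$, there is an exact sequence

$$0\to\mathcal O_{L_1}(-m)\to\mathcal N'\to\mathcal O_{L_1}(1-m)\to0.$$

It splits. So $H^0(\mathcal N'(m-1))$ is spanned by one section $\gamma$, which vanishes nowhere. The sheaf $\mathcal N$ consists of the sections of $\mathcal N'$ whose value at $o_{14}$ lies in the fiber of $\mathcal A_4$.

Rotate $L_4$ about $o_{14}$. This does not change $\mathcal N'$, and all but finitely many positions satisfy the open conditions imposed on the lines. The fiber of $\mathcal A_L$ at $o_{14}$ varies algebraically with the line $L$ through that point, as long as $L$ has the generic splitting type. It is not constant, since it differs for $L_1$ and $L_4$. We may therefore choose $L_4$ so that this fiber does not contain $\gamma(o_{14})$. Then $H^0(\mathcal N(m-1))=0$, and hence $H^0(\mathcal V_0(m-1))=0$. ∎

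*Proof of Theorem 3.1.* By Lemma 3.2, $\Delta\ge q>d$ and $\Delta\equiv q\pmod2$. If $d$ is odd and $\Delta$ is even, then we are in case (i) with $p=2$, so $d\ge5$. Thus Proposition 3.3 applies, and the two definitions of $m$ agree. For general $f$, the module $Z_q$ vanishes in degrees below $m$.

Apply Theorem 1.1 to $I^{[q]}$. All $\beta_l$ are at least $m$, and $2m\ge qb+d-2>qb$. By (E), $\mathbb H_q=\mathbb G_q=0$. The minimal relations of $Z_q$ over $P$ have degrees $qb+d-\beta_l$, and these must exceed $m$. Hence every $\beta_l$ equals $m$ if $q+d$ is odd, and every $\beta_l$ is $m$ or $m+1$ if $q+d$ is even. In both cases

$$\beta_l\le\frac{qb+d}2<\frac{q(b+1)}2\le q(b-n_j)\qquad\text{for all }j.$$

So $W_q=\emptyset$, and the socle degrees are the numbers $qb+a-\beta_l$.

If $q+d$ is odd, then (1.4) shows that there are $2rd$ generators.

If $q+d$ is even, then (1.4) shows that there are $rd$ generators of degree $m$. Let $\epsilon'$ be the number of generators of degree $m+1$. By (B), $\epsilon'$ is also the number of relations of degree $m+1$, that is, the dimension of the kernel of $P_1\otimes(Z_q)_m\to(Z_q)_{m+1}$. Proposition 3.3 and the Euler sequence give $\epsilon'\le r\epsilon$. By (C), $rd+\epsilon'$ is even. Thus $\epsilon'=0$ for even $d$. For odd $d$ we have $r=1$, so $\epsilon'=1$.

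The remaining assertions follow from (A), (B), and (C). ∎

**Corollary 3.6.** *In the setting of Theorem 3.1, multiplication by a general form of degree $d$ has maximal rank on $P/I^{[q]}$ in every degree. In particular, if $q>d\ge3$ and $(p,d)\ne(2,3)$, then a general $f$ satisfies*

$$\dim_kR/\mathfrak m^{[q]}R=\begin{cases}\frac34dq^2-\frac1{12}(d^3-d)&\text{if }q+d\text{ is odd},\\[2pt]\frac34dq^2-\frac1{12}(d^3-4d)&\text{if }q+d\text{ is even}.\end{cases}$$

*Proof.* Put $A=P/I^{[q]}$. By (1.2), the map $f:A_{n-d}\to A_n$ is injective for $n<m$. The socle degree of $A$ is $qb-3$, and $qb+d-3-m<m$. By Gorenstein duality, the map is therefore surjective for $n\ge m$. It follows that

$$\dim_kA/fA=\sum_{n=m-d}^{m-1}\dim_kA_n.$$

For $I=\mathfrak m$ and $n$ in this range, $\dim_kA_n=\frac14(3q^2+1)-\big(n-\frac32(q-1)\big)^2$. Summing gives the formula. ∎

These values are the lower bound of Buchweitz and Chen [3]. In the language of [11], a general form is link-$q$-compressed throughout this range.

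## Section 4. Examples, limitations, and questions.

**Example 4.1.** In [8, Example 4.4], take $p=2$, $f=x^3+y^3+z^3$, and the Frobenius square of the ideal $(x^2,xz,xy+z^2,yz,y^2)$. Then $r=2$, $n=4$, and $b=10$, and the socle recorded there is $k(-4)^7$. Corollary 1.5 gives $|W|=5$, and (E) gives $\mathbb H=0$. Thus $\mathbb F_2=R(-6)^{12}$ and $\mathbb F_3=R(-7)^{12}$, in agreement with the computer calculation in [8]. Hypothesis (b) fails here.

**Example 4.2.** The condition $n\ne d$ in Corollary 1.5 cannot be removed. Compare

$$f=xyz,\ \ I=(x^3,y^3,z^3)\qquad\text{with}\qquad f=z^3,\ \ I=(x^3,y^3,z^3+xyz).$$

Both give the ring $P/(x^3,y^3,z^3,xyz)$, whose socle is $k(-4)^3$.

In the first case, the syzygies of degree five are spanned by $(yz,0,0)$, $(0,xz,0)$, and $(0,0,xy)$. All three Koszul syzygies are needed, so $\mathbb F_2=R(-5)^3\oplus R(-6)^3$.

In the second case, the syzygies of degree five are spanned by $(yz,0,-x^2)$, $(0,xz,-y^2)$, and $(0,0,z^2)$. Only the Koszul syzygy $(y^3,-x^3,0)$ is needed in addition, so $\mathbb F_2=R(-5)^3\oplus R(-6)$.

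**Remark 4.3.** Two restrictions in Theorem 3.1 are also necessary. First, if some $n_j>b/2$, then $Z_q$ has a non-zero element of degree $q(b-n_j)<m$. Second, Monsky [12] proved that a smooth cubic in characteristic two has Hilbert–Kunz function $\frac94q^2$ or $\frac94q^2-1$. The formula of Corollary 3.6 would give $\frac94q^2-2$, so the case $(p,d)=(2,3)$ must be excluded.

We leave two questions open.

**Question 4.4.** *Is there an analogue of Theorem 3.1 for even $b$?* In that case the syzygy bundle may be balanced on a general line, and Proposition 3.3 does not apply.

**Question 4.5.** *When are the tails in Theorem 3.1 isomorphic, up to shift, as complexes?* Our results identify their terms and show that their differentials are alternating, but do not compare the differentials for different $q$.
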